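\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\def\dbar{\bar\partial}
\def\w{\wedge}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Ok{\mathcal O}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\Tr{\operatorname{Tr}}
\def\Hom{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{On products of cycles at an isolated singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson and Samuelsson Kalm used $\dbar$-potentials to multiply properly intersecting cycles on a singular analytic space, and left open whether the product is always a cycle. For isolated singularities we determine which cycles have potentials, and we compute the product. It is a cycle with rational coefficients unless both factors have half the dimension of the space. In that case it is a rational multiple of the point mass, generalizing Mumford's intersection number, plus an analytic correction. Already for curves on normal surfaces in $\C^3$, every combination of holomorphic derivatives of the point mass occurs as a product. Nevertheless, on a compact K\"ahler space with isolated singularities the total intersection number depends only on homology classes.
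\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a reduced analytic space of pure dimension $n$. By a cycle of codimension $\kappa$ we mean a locally finite linear combination, with rational coefficients, of irreducible analytic subsets of codimension $\kappa$. We identify a cycle $\mu$ with its Lelong current and write $|\mu|$ for its support. Two cycles $\mu_1$ and $\mu_2$ of codimensions $\kappa_1,\kappa_2\ge 1$ intersect properly if $|\mu_1|\cap|\mu_2|$ has codimension at least $\kappa_1+\kappa_2$.

In \cite{AS}, Andersson and Samuelsson Kalm proposed an intrinsic definition of the product of such cycles. They call a pseudomeromorphic current $u$ a \emph{good potential} of $\mu$ if it is smooth outside $|\mu|$ and $\dbar u=\mu$. When both $\mu_j$ locally have good potentials $u_j$, they put
\begin{equation}\label{produkt}
\mu_2\w\mu_1=\dbar(u_2\w\mu_1).
\end{equation}
This current is independent of the potentials and symmetric in the factors, and on $Y_{reg}$ it is the classical intersection cycle. They also prove that \emph{nice} cycles, those locally cut out properly by effective cycles in a smooth ambient space, have good potentials, and that the product of nice cycles is a cycle.

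This leaves open how far the construction reaches. Are there cycles with good potentials that are not nice? Is \eqref{produkt} always a cycle? See \cite[Remarks~5.14 and~3.5]{AS}. We answer both questions, the second one in the negative, by working out the theory for arbitrary isolated singularities. Our first result says that good potentials are very common.

\begin{thm}\label{main1}
Assume that $n\ge2$ and that $o\in Y$ is an isolated singular point. Let $\mu$ be a germ at $o$ of a cycle of codimension $\kappa$, where $1\le\kappa<n$.
\begin{itemize}
\item[(i)] $\mu$ has a good potential if and only if it is $\dbar$-exact in a punctured neighborhood of $o$.
\item[(ii)] This always holds if $2\kappa>n$.
\item[(iii)] If $Y$ is a complete intersection, then it also always holds if $2\kappa<n-1$.
\end{itemize}
\end{thm}

To describe the product, take $Y$ small and Stein. Let $\pi\colon X\to Y$ be a resolution such that $E=\pi^{-1}(o)$ has simple normal crossings. Let $D$ be the disjoint union of the components of $E$, and $\iota\colon D\to X$ the natural mapping. The strict transform of $\mu$ has a Dolbeault class $c(\mu)\in H^\kappa(X,\Omega^\kappa)$. If $2\kappa\ge n$, we shall see that
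\begin{equation}\label{dela}
c(\mu)=\iota_*a+\ell(\mu),\qquad \iota^*\ell(\mu)=0,
\end{equation}
where $a$ is a rational Hodge class on $D$ and both terms are uniquely determined. For $n=2\kappa$ we let
\begin{equation}\label{gamma}
\Gamma=\{c\in H^\kappa(X,\Omega^\kappa);\ \iota^*c=0,\ c|_{X\setminus E}=0\}.
\end{equation}
This is an $\Ok_{Y,o}$-module of finite length. Its elements have representatives with compact support, and integration over $X$ gives a nondegenerate symmetric form $(\cdot,\cdot)$ on $\Gamma$.

A pseudomeromorphic $(n,n)$-current $T$ with support at $o$ is determined by its action $T.g$ on germs $g$ of holomorphic functions.

\begin{thm}\label{main2}
Let $\mu_1$ and $\mu_2$ be properly intersecting germs of cycles at the isolated singular point $o$, both with good potentials.
\begin{itemize}
\item[(i)] Unless $\kappa_1=\kappa_2=n/2$, the product $\mu_2\w\mu_1$ is a cycle.
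\item[(ii)] Assume that $\kappa_1=\kappa_2=n/2$, and choose $X$ so that the strict transforms are disjoint. Then $\ell(\mu_j)\in\Gamma$ and
\begin{equation}\label{huvud}
(\mu_2\w\mu_1).g=m\,g(o)-\big(g\,\ell(\mu_2),\ell(\mu_1)\big),\qquad g\in\Ok_{Y,o},
\end{equation}
where $m$ is the rational number \eqref{mumford}. If $Y$ is a normal surface, then $m$ is Mumford's intersection number.
\end{itemize}
\end{thm}

In particular the product is always a cycle when $n$ is odd. In every even dimension the last term in \eqref{huvud} does occur.

\begin{thm}\label{main3}
Let $n\ge2$ be even, and let $P$ be any polynomial in $\partial/\partial x_1$, $\partial/\partial x_2$, $\partial/\partial x_3$ with complex coefficients. There is a hypersurface $Y\subset\C^{n+1}$ with an isolated singularity at $0$, and properly intersecting germs of effective cycles $\mu_1,\mu_2$ of dimension $n/2$ with good potentials, such that
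\[
(\mu_2\w\mu_1).g=(Pg)(0).
\]
\end{thm}

So the product need not be a cycle, not even one with complex coefficients. If it is not, then at least one of the factors fails to be nice.

\begin{ex}\label{kvartik}
On the surface $x_1^4+x_2^4+x_3^4+x_1^2x_2^2x_3^2=0$ every germ of a curve at $0$ has a good potential. Thus \eqref{produkt} is defined for all properly intersecting curves there. Each product is a multiple of the point mass, and every complex number occurs as the multiplicity. This is proved in Section~\ref{exempel}.
\end{ex}

The B\'ezout formula in \cite[Theorem~1.3]{AS} assumes that the cycles are globally cohomologous to smooth forms. For isolated singularities, homological invariance holds without any such assumption, and whether or not the product is a cycle.

\begin{thm}\label{main4}
Let $Y$ be a compact K\"ahler space with isolated singularities. Let $\mu_1$ and $\mu_2$ be properly intersecting cycles with $\kappa_1+\kappa_2=n$ that locally have good potentials. Then $\int_Y\mu_2\w\mu_1$ depends only on the classes of $\mu_1$ and $\mu_2$ in $H_*(Y,\Q)$.
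\end{thm}

On a manifold all good potentials can be obtained from one for the diagonal. Our last result, which holds for arbitrary singularities, shows that this method is confined to manifolds.

\begin{thm}\label{main5}
Let $Y$ be a reduced analytic space of pure dimension $n\ge1$. The diagonal in $Y\times Y$ has a good potential near $(o,o)$ if and only if $Y$ is smooth at $o$.
\end{thm}

\begin{remark}
We do not determine the product at non-isolated singularities. Theorem~\ref{main2}~(i) fails there, as one sees by multiplying the space and both cycles in Theorem~\ref{main3} by $\C$.
\end{remark}

Rational intersection numbers were defined on normal surfaces by Mumford, \cite{Mu}, and on nearly smooth spaces by Barlet and Magn\'usson, \cite{BM}. The number $m$ above is obtained by Mumford's procedure, with the semipurity theorem of Goresky and MacPherson in place of the negative definiteness of the intersection matrix. For a topological treatment of a related pairing on hypersurface singularities, see \cite{BvS}. Serre's formula is also known to behave unexpectedly on singular spaces, \cite{DHM}, as does the dimension inequality, \cite{Ma}, but the numbers arising there are integers. For surfaces, $\dim\Gamma$ is not a new invariant. It is one of the invariants, going back to Steenbrink, that Wahl uses in \cite{Wa} to measure the failure of quasi-homogeneity.

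\smallskip
Section~\ref{prel} contains the duality and Hodge theory that we need. Theorems~\ref{main1}, \ref{main2}, and~\ref{main4} are proved in Sections~\ref{existens}, \ref{snitt}, and~\ref{global}, respectively. In Section~\ref{ytor} we specialize to surfaces. In Section~\ref{exempel} we compute $\Gamma$ for a family of hypersurfaces and deduce Theorem~\ref{main3}. The diagonal is treated in the final section.

\section{Some notions and results on isolated singularities}\label{prel}

Until Section~\ref{global}, $Y$ is a small Stein representative of a germ of dimension $n\ge2$ such that $U=Y\setminus\{o\}$ is smooth. We shrink $Y$ when needed. By a resolution we mean a blowup $\pi\colon X\to Y$ of an ideal with zero set $\{o\}$ such that $X$ is smooth and the reduced fiber $E$ has simple normal crossings. We identify $U$ with $X\setminus E$. The germ $Y$ is algebraic by \cite[Theorem~3.8]{Ar}, and hence so is $\pi$. We may therefore use results stated for algebraic varieties.

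\subsection{Pseudomeromorphic currents}
We refer to \cite{AW} and \cite[Section~2]{AS} for the definition and the following properties. Cycles and semi-meromorphic principal value currents are pseudomeromorphic. The class is preserved by $\dbar$, by multiplication by smooth forms, and by direct images under modifications. If a holomorphic function $h$ vanishes on the support of a pseudomeromorphic current $\tau$, then $\bar h\tau=0$. In particular, a pseudomeromorphic $(n,n)$-current supported at a point involves only holomorphic derivatives. Finally there is the \emph{dimension principle}: a pseudomeromorphic current of bidegree $(*,q)$ vanishes if its support has codimension larger than $q$.

\begin{lma}\label{glatta}
Let $\mu$ be a cycle of codimension $\kappa\ge1$ in a complex manifold. Then
\begin{equation}\label{wtheta}
\mu=\theta+\dbar w,
\end{equation}
where $\theta$ is smooth, and $w$ is pseudomeromorphic and smooth outside $|\mu|$. One can choose $\theta$ and $w$ with support in any given neighborhood of $|\mu|$.
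\end{lma}

\begin{proof}
Let $\mathcal P^q$ be the sheaf of pseudomeromorphic $(\kappa,q)$-currents that are smooth outside $|\mu|$. The proof of \cite[Lemma~4.1]{AS}, which uses the Bochner--Martinelli formula, applies to any $\dbar$-closed section of $\mathcal P^q$ with $q\ge1$, and gives a local potential in $\mathcal P^{q-1}$. Hence $\mathcal P^\bullet$ is a fine resolution of $\Omega^\kappa$. So is its subcomplex of smooth forms, and thus the two complexes have the same global cohomology. This gives \eqref{wtheta}. For the last statement, multiply $w$ by a cutoff function that is $1$ near $|\mu|$.
\end{proof}

\subsection{Interior classes}
For $1\le\kappa<n$ we write $H^\kappa=H^\kappa(X,\Omega^\kappa)$. This is the stalk at $o$ of $R^\kappa\pi_*\Omega^\kappa$. It has finite length and does not change when $Y$ is shrunk.

\begin{lma}\label{inre}
For $c\in H^\kappa$ the following are equivalent:
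\begin{itemize}
\item[(a)] $c|_U=0$;
\item[(b)] $c$ has a representative with compact support;
\item[(c)] the image of $c$ in $H^\kappa(X,\Omega^\kappa(kE))$ vanishes for large $k$.
\end{itemize}
\end{lma}

\begin{proof}
Let $\theta$ be a smooth representative of $c$, and let $\rho$ be a compactly supported cutoff function that is $1$ near $E$. If $\theta=\dbar v$ in $U$ with $v$ smooth, then
\begin{equation}\label{kompakt}
\theta-\dbar\big((1-\rho)v\big)=\rho\theta+\dbar\rho\w v
\end{equation}
represents $c$. Thus (a) implies (b).

Let $H^q_{[E]}(\mathcal F)=\varinjlim_k\operatorname{Ext}^q(\Ok_{kE},\mathcal F)$. If $\mathcal F$ is locally free and $q<n$, then $H^q_c(X,\mathcal F)$ and $H^q_{[E]}(\mathcal F)$ are both dual to the finite-dimensional space $H^{n-q}(X,\mathcal F^*\otimes K_X)$, by Serre duality and formal duality, respectively. The natural mapping between them is therefore an isomorphism; see \cite[Chapter~III]{Ha} and \cite{Ka}. So (b) means that $c$ comes from $H^\kappa_{[E]}(\Omega^\kappa)$, which gives (c). Clearly (c) implies (a).
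\end{proof}

We call these classes \emph{interior} and denote the module of them by $H^\kappa_!$. For $c\in H^\kappa_!$ and $c'\in H^{n-\kappa}_!$ we put
\[
(c,c')=\int_X\theta\w\theta',
\]
where $\theta$ and $\theta'$ are representatives, at least one of which has compact support. Since both classes have such representatives, Stokes' theorem shows that the value is independent of the choices. One of the representatives may be a current. The pairing is symmetric, satisfies $(gc,c')=(c,gc')$ for $g\in\Ok_{Y,o}$, and is perfect by Serre duality.

\subsection{Hodge theory of the exceptional divisor}
Let
\[
G^\kappa=\iota_*H^{\kappa-1,\kappa-1}(D)\subset H^\kappa_!,\qquad
K^\kappa=\ker\big(\iota^*\colon H^\kappa\to H^{\kappa,\kappa}(D)\big).
\]
Functions on $Y$ are constant on $E$. Hence both are submodules, and
\begin{equation}\label{adjoint}
(g\,\iota_*a,c')=g(o)\int_Da\w\iota^*c',\qquad c'\in H^{n-\kappa}_!.
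\end{equation}

A $d$-closed $(\kappa,\kappa)$-current differs from a smooth closed form by $dd^c$ of a current, \cite[Theorem~1.2.2]{GS}. Its Dolbeault class and its de Rham class therefore have the same pullback to $D$. In particular $\iota^*c(\mu)$ is a rational class for each cycle $\mu$, and $\iota^*\iota_*$ agrees with the corresponding mapping in topology.

\begin{prop}\label{hodge}
Assume that $n/2\le\kappa<n$.
\begin{itemize}
\item[(i)] $K^\kappa$ is the image of $H^\kappa(X,\Omega^\kappa(\log E)(-E))$. It vanishes if $2\kappa>n$.
\item[(ii)] $H^\kappa=G^\kappa\oplus K^\kappa$. If $\iota^*c$ is rational, then the first component of $c$ is $\iota_*a$ for a rational class $a$.
\item[(iii)] If $2\kappa=n$, then $H^\kappa_!=G^\kappa\oplus\Gamma$. The sum is orthogonal, and the pairing is nondegenerate on $\Gamma$.
\end{itemize}
\end{prop}

\begin{proof}
The semipurity theorem states that the morphism of mixed Hodge structures $H^k_E(X,\Q)\to H^k(E,\Q)$ is surjective for $k\ge n$; see \cite[Section~1]{St1} or \cite[Chapter~6]{PS}. The source has weights $\ge k$, and its part of weight $k$ is the image of $H^{k-2}(D,\Q)$. The target has weights $\le k$, and its quotient of weight $k$ injects into $H^k(D,\Q)$. By strictness, $H^{2\kappa}(E,\Q)$ is thus pure and is mapped isomorphically onto the image of
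\begin{equation}\label{ii}
\iota^*\iota_*\colon H^{2\kappa-2}(D,\Q)\to H^{2\kappa}(D,\Q).
\end{equation}

The quotient $\widetilde\Omega^\kappa_E=\Omega^\kappa/\Omega^\kappa(\log E)(-E)$ satisfies $H^\kappa(E,\widetilde\Omega^\kappa_E)=\operatorname{Gr}_F^\kappa H^{2\kappa}(E,\C)$, see \cite{St1}, and $\iota^*$ factors through this space. We have just seen that the space injects into $H^{\kappa,\kappa}(D)$, and so we get the first part of (i). The second part is Steenbrink's vanishing theorem, \cite{St2}, which says that $H^q(X,\Omega^p(\log E)(-E))=0$ for $p+q>n$.

It also follows that $\iota^*c$ is in the complexified image of \eqref{ii} for each $c\in H^\kappa$. Hence $\iota^*c=\iota^*\iota_*a$ for some $a$ of type $(\kappa-1,\kappa-1)$, so that $H^\kappa=G^\kappa+K^\kappa$. Since polarizable rational Hodge structures are semisimple, we can take $a$ rational if $\iota^*c$ is.

It remains to consider $2\kappa=n$. Since $G^\kappa\subset H^\kappa_!$ we have $H^\kappa_!=G^\kappa+\Gamma$, and the two terms are orthogonal by \eqref{adjoint}. An element of $G^\kappa\cap K^\kappa$ belongs to both terms. It is therefore orthogonal to all of $H^\kappa_!$, and so it vanishes. This proves (ii) and (iii).
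\end{proof}

In particular we have obtained the decomposition \eqref{dela}.

\section{Existence of good potentials}\label{existens}

\begin{proof}[Proof of Theorem~\ref{main1}]
The condition in (i) is clearly necessary. Assume that it holds; we may also assume that $o\in|\mu|$. Write the strict transform as $\tilde\mu=\theta+\dbar w$ according to Lemma~\ref{glatta}. The class $c(\mu)$ of $\theta$ is interior. By Lemma~\ref{inre}~(c) we thus have $\theta=\dbar v$ in $U$, where $v=v'/s^k$, $s$ is the canonical section of $\Ok(E)$, and $v'$ is a smooth form on $X$ with values in $\Ok(kE)$. Regard $v$ as a principal value current and let
\[
u=\pi_*(w+v).
\]
Then $u$ is pseudomeromorphic, and it is smooth outside $|\mu|$ since $o\in|\mu|$. The pseudomeromorphic current $\dbar u-\mu$ has support at $o$ and bidegree $(\kappa,\kappa)$ with $\kappa<n$. It vanishes by the dimension principle, and (i) follows.

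If $2\kappa>n$, then $H^\kappa=G^\kappa$ by Proposition~\ref{hodge}. All classes are then interior, which gives (ii).

For an isolated complete intersection singularity the sheaf $\Omega_Y^\kappa$ of K\"ahler differentials has depth at least $n-\kappa$, \cite[Lemma~1.8]{Gr}. Hence $H^\kappa(U,\Omega^\kappa)=H^{\kappa+1}_{\{o\}}(\Omega^\kappa_Y)$ vanishes when $\kappa+1<n-\kappa$. This gives (iii).
\end{proof}

\begin{cor}\label{mitten}
A germ $\mu$ of codimension $n/2$ has a good potential if and only if $\ell(\mu)\in\Gamma$.
\end{cor}

\begin{proof}
The term $\iota_*a$ in \eqref{dela} is interior. So $c(\mu)$ is interior precisely when $\ell(\mu)$ is.
\end{proof}

\section{Proper intersections at an isolated singularity}\label{snitt}

We first assume that $\kappa_1+\kappa_2=n$, that $|\mu_1|\cap|\mu_2|\subset\{o\}$, and that $\mu_j$ has a good potential $u_j$ in $Y$ for $j=1,2$. Let $g$ be holomorphic in $Y$, and let $\rho$ be a compactly supported cutoff function that is $1$ near $o$. The following lemma expresses the product by data in $U$.

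\begin{lma}\label{rand}
Write $\mu_1=\theta_1+\dbar w_1$ in $U$ as in Lemma~\ref{glatta}, where the supports of $\theta_1$ and $w_1$ do not meet $|\mu_2|\cap U$. If $S$ is any current in $U$ such that $\dbar S=\mu_2$, then
\begin{equation}\label{randformel}
(\mu_2\w\mu_1).g=-\int_Ug\,\dbar\rho\w u_2\w\mu_1=-\int_Ug\,\dbar\rho\w S\w\theta_1.
\end{equation}
\end{lma}

\begin{proof}
The first equality is \eqref{produkt} applied to the test function $\rho g$. The form $g\,\dbar\rho\w u_2$ has compact support in $U$, and it is smooth and $\dbar$-closed near the support of $w_1$. By Stokes' theorem we can therefore replace $\mu_1$ by $\theta_1$. Next, $g\,\dbar\rho\w(u_2-S)$ is a $\dbar$-closed current with compact support in $U$. Since $\mu_1$ is $\dbar$-exact in $U$, the form $\theta_1$ has a smooth potential there. Hence we can replace $u_2$ by $S$.
\end{proof}

Blowing up the sum of the ideals of $|\mu_1|$ and $|\mu_2|$ separates the strict transforms. There is thus a resolution $X$ in which $\tilde\mu_1$ and $\tilde\mu_2$ have disjoint supports.

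\begin{prop}\label{parning}
For any such resolution,
\begin{equation}\label{Tformel}
(\mu_2\w\mu_1).g=-\big(g\,c(\mu_2),c(\mu_1)\big).
\end{equation}
\end{prop}

\begin{proof}
Write $\tilde\mu_j=\theta_j+\dbar w_j$ in $X$, where $\theta_j$ and $w_j$ have support in a neighborhood $N_j$ of $|\tilde\mu_j|$ and $N_1\cap N_2=\emptyset$. Choose a smooth form $v$ in $U$ such that $\dbar v=\theta_2$. Lemma~\ref{rand} with $S=w_2+v$ gives
\[
(\mu_2\w\mu_1).g=-\int g\,\dbar\rho\w v\w\theta_1
=-\int g\,(\rho\theta_2+\dbar\rho\w v)\w\theta_1,
\]
since $w_2\w\theta_1$ and $\theta_2\w\theta_1$ vanish. In view of \eqref{kompakt} this is \eqref{Tformel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We may assume that $o$ lies in both supports, so that $\kappa_1+\kappa_2\le n$. If $\kappa_1+\kappa_2<n$, let $\nu$ be the closure in $Y$ of the classical intersection cycle in $U$. Then $\mu_2\w\mu_1-\nu$ is pseudomeromorphic with support at $o$, and it vanishes by the dimension principle.

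Now let $\kappa_1+\kappa_2=n$. By symmetry we can assume that $\kappa_2\ge n/2$. Write $c(\mu_2)=\iota_*a_2+\ell(\mu_2)$ as in \eqref{dela} and put
\begin{equation}\label{mumford}
m=-\int_Da_2\w\iota^*c(\mu_1).
\end{equation}
Both factors are rational classes, so $m\in\Q$. By \eqref{Tformel} and \eqref{adjoint},
\[
(\mu_2\w\mu_1).g=m\,g(o)-\big(g\,\ell(\mu_2),c(\mu_1)\big).
\]
If $\kappa_2>n/2$, then $\ell(\mu_2)=0$ by Proposition~\ref{hodge}~(i), and the product is the cycle $m[o]$. If $\kappa_2=n/2$, then $\ell(\mu_j)\in\Gamma$ by Corollary~\ref{mitten}. Since $g\,\ell(\mu_2)\in\Gamma$ is orthogonal to $G^{n/2}$, we obtain \eqref{huvud}.

If $Y$ is a normal surface, then $\iota_*a_2$ is the class of a $\Q$-divisor $F$ supported on $E$ such that $\tilde\mu_2-F$ has degree zero on each component of $E$. Thus $\tilde\mu_2-F$ is Mumford's pullback of $\mu_2$, and $m=(\tilde\mu_2-F)\cdot\tilde\mu_1$ is his intersection number.
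\end{proof}

\section{A global intersection formula}\label{global}

\begin{proof}[Proof of Theorem~\ref{main4}]
Let $(\mu_1,\mu_2)$ and $(\mu_1',\mu_2')$ be two pairs as in the theorem, with $\mu_j'$ homologous to $\mu_j$. Choose a resolution $X\to Y$, obtained by blowing up over the singular points, such that the strict transforms in each pair do not meet on the exceptional divisor $E$. Then $X$ is compact and K\"ahler.

Let $V^\kappa\subset H^{\kappa,\kappa}(X)$ be the space of classes that are interior over each singular point $o$, and let $(\cdot,\cdot)_o$ be the corresponding local pairing. On $V^{\kappa_2}\times V^{\kappa_1}$ we define
\[
I(c,c')=\int_Xc\w c'-\sum_o(c,c')_o.
\]
If $c_j$ is the class of $\tilde\mu_j$, then $\int_Xc_2\w c_1$ is the sum of the intersection multiplicities in $Y_{reg}$. By Proposition~\ref{parning} thus
\[
\int_Y\mu_2\w\mu_1=I(c_2,c_1),
\]
and similarly for the classes $c_j'$ of $\tilde\mu_j'$.

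By \eqref{adjoint}, $I$ vanishes as soon as one of its arguments is of the form $\iota_*a$. The class of $\mu_j-\mu_j'$ in the Borel--Moore homology of $Y_{reg}$ is zero, so $c_j-c_j'$ vanishes in $H^{2\kappa_j}(X\setminus E,\C)$. The kernel of this restriction is the image of $\iota_*$, by the degeneration of the weight spectral sequence, \cite[Chapter~4]{PS}. Hence $c_j-c_j'=\iota_*a_j$ with $a_j$ of type $(\kappa_j-1,\kappa_j-1)$, and $I(c_2,c_1)=I(c_2',c_1')$.
\end{proof}

\section{The case when $Y$ is a surface}\label{ytor}

Let $Y$ be a germ of a normal surface. If $\tau$ is the blowup of a point on $E$, then $H^1$ is replaced by the direct sum of $\tau^*H^1$ and the line spanned by the new curve. It follows that $K^1$ and $\Gamma$ do not depend on the resolution. Moreover, all of $K^1$ comes from line bundles.

\begin{lma}\label{linje}
The mapping $H^1(X,\Ok(-E))\to K^1$ induced by $d$ is surjective. In particular, each $\ell\in K^1$ is the Dolbeault Chern class of a line bundle $L_\ell$ on $X$, which has degree zero on each component of $E$.
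\end{lma}

\begin{proof}
The complex $\Omega^\bullet(\log E)(-E)$ resolves the extension by zero of the constant sheaf on $U$. Hence the spectral sequence with terms $E_1^{p,q}=(R^q\pi_*\Omega^p(\log E)(-E))_o$ converges to zero. Only $q=0$ and $q=1$ occur, so $E_2^{1,1}=E_\infty^{1,1}=0$. By the Grauert--Riemenschneider theorem $E_1^{2,1}=0$. Thus $d\colon E_1^{0,1}\to E_1^{1,1}$ is surjective, and the first statement follows from Proposition~\ref{hodge}~(i). Finally, the line bundle with transition functions $\exp\lambda_{ij}$ has the Chern class $(d\lambda_{ij})$, up to a constant factor.
\end{proof}

\begin{prop}\label{ytsats}
Let $Y$ be a germ of a normal surface.
\begin{itemize}
\item[(i)] All curves have good potentials if and only if $\Gamma=K^1$.
\item[(ii)] All products of properly intersecting curves with good potentials are cycles if and only if $\Gamma=0$. In that case they coincide with Mumford's products.
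\end{itemize}
Both conditions hold if $H^1(X,\Ok(-E))=0$, for instance if the singularity is rational.
\end{prop}

\begin{proof}
Let $F$ be a divisor supported on $E$ such that $-F$ is $\pi$-ample. Given $\ell_1,\ell_2\in K^1$, the bundles $L_{\ell_j}(-kF)$ are globally generated for large $k$. The divisors of general sections contain no component of $E$, and they do not meet each other near $E$. They are therefore the disjoint strict transforms of curves $\mu_j$, and $c(\mu_j)=-k[F]+\ell_j$. Hence $\ell(\mu_j)=\ell_j$.

Now (i) follows from Corollary~\ref{mitten}. If $\Gamma=0$, then \eqref{huvud} gives Mumford's product. If $\Gamma\neq0$, we can choose $\ell_j\in\Gamma$ with $(\ell_2,\ell_1)=\sqrt{-1}$, and then the product is not a cycle. The last statement follows from Lemma~\ref{linje} and the fact that $H^1(X,\Ok(-E))$ injects into $H^1(X,\Ok)$.
\end{proof}

\section{Examples}\label{exempel}

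Let $R=\Ok_{\C^3,0}$, with maximal ideal $\n$. We consider surfaces $Y=\{f=0\}$ with
\begin{equation}\label{familj}
f=f_d+\epsilon,\qquad \epsilon\in\n^{2d-2},
\end{equation}
where $f_d$ is homogeneous of degree $d\ge4$ and defines a smooth plane curve. Let $J\subset R$ be the ideal generated by the partial derivatives of $f$. Their initial forms are a regular sequence of forms of degree $d-1$, and so
\begin{equation}\label{initial}
J\cap\n^{k+d-1}=\n^kJ,\quad k\ge0,\qquad\text{and}\qquad \n^{3d-5}\subset J.
\end{equation}
By Euler's relation,
\begin{equation}\label{euler}
f\equiv h \mod J,\qquad\text{where}\quad h=\epsilon-\frac1d\sum_ix_i\frac{\partial\epsilon}{\partial x_i}\in\n^{2d-2}.
\end{equation}

\begin{prop}\label{jacobi}
For the surface \eqref{familj}, the module $\Gamma$ is isomorphic to $R/(J:f)$.
\end{prop}

Thus $\dim\Gamma$ is here the difference between the Milnor number and the Tjurina number.

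\begin{proof}
Let $A=R/(f)$, with maximal ideal $\m$, and let $J_A=JA$. We take $X$ to be the blowup of the origin. Then $E$ is the plane curve $\{f_d=0\}$, $\Ok(-E)|_E=\Ok_E(1)$, and $K_X\simeq\Ok(-(d-2)E)$. All cohomology groups below are stalks at the origin of direct images.

We have $H^0(\Ok(-jE))=\m^j$, where $\m^j=A$ for $j\le0$. Since a plane curve is projectively normal, this module is mapped onto $H^0(E,\Ok_E(j))$ for every $j$. All the mappings $H^1(\Ok(-(j+1)E))\to H^1(\Ok(-jE))$ are therefore injective, and it follows that $H^1_{[E]}(\Ok(-jE))=A/\m^j$. By formal duality,
\begin{equation}\label{Mj}
H^1(\Ok(kE))=M_{k+d-2},\qquad M_j:=(A/\m^j)^*,
\end{equation}
compatibly with inclusions and with multiplication by functions. Let $M=\bigcup_jM_j$. For an $\m$-primary ideal $I$ we let $I^\perp=(A/I)^*\subset M$.

The surface $X$ is transversal to the exceptional divisor of the blowup of $\C^3$. We thus have the logarithmic conormal sequence
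\[
0\to\Ok(dE)\xrightarrow{\ df\ }\Ok(E)^{3}\to\Omega^1(\log E)\to0,
\]
where the basis of the middle term corresponds to $dx_1,dx_2,dx_3$. Put $\nabla\lambda=(\lambda\,\partial f/\partial x_i)_i\in M^3$ for $\lambda\in M$. By \eqref{Mj}, and since $H^2$ vanishes,
\begin{equation}\label{logkoh}
H^1\big(\Omega^1(\log E)(kE)\big)=M_{k+d-1}^3/\nabla M_{k+2d-2}.
\end{equation}

The kernel of $H^1(\Omega^1)\to H^1(\Omega^1(\log E))$ is spanned by the class of $E$, so $K^1$ injects into $H^1(\Omega^1(\log E))$. By Proposition~\ref{hodge}~(i) and \eqref{logkoh} with $k=-1$, its image consists of the classes of the elements of $M_{d-2}^3$. By Lemma~\ref{inre}~(c), such a class comes from $\Gamma$ precisely when the element lies in $\nabla M$. Now $\nabla\lambda\in M^3_{d-2}$ if and only if $\lambda$ belongs to $N=(\m^{d-2}J_A)^\perp$, and $\ker\nabla=J_A^\perp$. Hence
\[
\Gamma\simeq N\big/\big(N\cap(M_{2d-2}+J_A^\perp)\big),
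\]
and dually
\begin{equation}\label{dual}
\Gamma^*\simeq\big(\m^{2d-2}\cap J_A+\m^{d-2}J_A\big)\big/\m^{d-2}J_A.
\end{equation}

By \eqref{euler} and \eqref{initial} we have $\n^{2d-3}\cap(f)=\n^{d-3}f\subset J$. Lifting to $\n^{2d-3}$ therefore gives a well-defined homomorphism $\m^{2d-3}\to R/J$, and by \eqref{initial} its kernel is $\m^{d-2}J_A$. It maps $\m^{2d-2}\cap J_A$ into the ideal generated by $f$ in $R/J$, and onto this ideal because of \eqref{euler}. So \eqref{dual} gives $\Gamma^*\simeq R/(J:f)$. Finally, the pairing identifies the modules $\Gamma$ and $\Gamma^*$.
\end{proof}

\begin{cor}\label{alla}
Let $Y$ be the surface \eqref{familj}, and let $\Lambda$ be a linear functional on $R/(J:f)$. There are properly intersecting germs of curves $\mu_1,\mu_2$ with good potentials such that
\[
(\mu_2\w\mu_1).g=d^3g(0)-\Lambda(g).
\]
\end{cor}

\begin{proof}
Let $\ell_2$ be a generator of the module $\Gamma$. Since the pairing is perfect, there is $\ell_1\in\Gamma$ such that $(g\ell_2,\ell_1)=\Lambda(g)$ for all $g$. Let $L_j=L_{\ell_j}(-dE)$, cf.\ Lemma~\ref{linje}. The degree of $L_j$ on $E$ is $d^2$, which is more than twice the genus of $E$. Hence $L_j|_E$ is very ample, and $H^1(E,L_j(-kE))=0$ for $k\ge0$. By the theorem on formal functions $H^1(X,L_j(-E))=0$, so all sections of $L_j|_E$ extend to $X$.

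Extend sections of $L_1|_E$ and $L_2|_E$ that have simple zeros and no common zero. Near $E$ their divisors are the disjoint strict transforms of curves $\mu_j$ with $c(\mu_j)=-d[E]+\ell_j$. These curves have good potentials by Corollary~\ref{mitten}. The formula now follows from \eqref{huvud}, since $m=-d^2E\cdot E=d^3$.
\end{proof}

We can now verify Example~\ref{kvartik}. There $d=4$ and $h=-x_1^2x_2^2x_3^2/2$. By \eqref{initial},
\[
J\cap\n^6=\n^3J\subset(x_1^3,x_2^3,x_3^3).
\]
Thus $h\notin J$, whereas $\n h\subset J$, and so $\Gamma\simeq R/\n$. By Lemma~\ref{linje} and \eqref{Mj}, $\dim K^1\le\dim M_1=1$. Hence $\Gamma=K^1$, and the claims follow from Proposition~\ref{ytsats}~(i), formula \eqref{huvud}, and Corollary~\ref{alla}.

\begin{proof}[Proof of Theorem~\ref{main3}]
We begin with $n=2$. Let $P$ have order at most $k$, and take $d\ge k+4$. Put $\Lambda(g)=d^3g(0)-(Pg)(0)$ and
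\[
h=\sum_{|\alpha|\le k}\Lambda(x^\alpha)\,x_1^{d-2-\alpha_1}x_2^{d-2-\alpha_2}x_3^{d-2-\alpha_3}.
\]
Then $h\in\n^{2d-2}$, and $\Lambda(g)$ is the coefficient of $(x_1x_2x_3)^{d-2}$ in $gh$. If $h_j$ is the homogeneous part of $h$ of degree $j$, we let
\[
f=x_1^d+x_2^d+x_3^d+\sum_j\frac{d}{d-j}\,h_j.
\]
This is of the form \eqref{familj}, and \eqref{euler} holds with our $h$. Let $J_0=(x_1^{d-1},x_2^{d-1},x_3^{d-1})$. If $gf\in J$, then by \eqref{initial}
\[
gh\in J\cap\n^{2d-2}=\n^{d-1}J\subset J_0+\n^{3d-4}=J_0,
\]
and so $\Lambda(g)=0$. Thus Corollary~\ref{alla} applies and gives the desired curves.

To raise the dimension we use the suspension familiar from Kn\"orrer's periodicity theorem, \cite{Kn}. Suppose that $Y=\{f=0\}\subset\C^{n+1}$ and $\mu_1,\mu_2$ have been found, and let $u_j$ be good potentials. Let $Y'=\{f(x)+st=0\}\subset\C^{n+3}$, which again has an isolated singularity. In $Y'$ we have the cycles
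\[
\mu_1'=\mu_1\times\C_s\times\{0\},\qquad \mu_2'=\mu_2\times\{0\}\times\C_t.
\]
They have dimension $(n+2)/2$ and meet only at the origin. Let $i\colon W\to Y'$ be the inclusion of $W=\{s=0\}=Y\times\C_t$. The current $S=i_*(u_2\otimes1)$ satisfies $\dbar S=\mu_2'$, so $\mu_2'$ has a good potential by Theorem~\ref{main1}~(i). By symmetry so has $\mu_1'$.

Write $\mu_1'=\theta+\dbar w$ in $Y'\setminus\{0\}$, with supports that avoid $|\mu_2'|$. In particular they avoid the singular locus of $W$. Outside the origin, $\mu_1'$ intersects $W$ properly in the cycle $\mu_1\times\{0\}$. Locally $w$ differs by a smooth form from a good potential of $\mu_1'$, and good potentials restrict to good potentials of proper intersections, \cite[Proposition~5.11]{AS}. Hence $i^*w$ extends to a current $w'$ in $W\setminus\{0\}$ such that $i^*\theta=\mu_1\times\{0\}-\dbar w'$. The form $u_2\otimes1$ is smooth and $\dbar$-closed near the support of $w'$. By Lemma~\ref{rand} and Stokes' theorem we get
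\[
(\mu_2'\w\mu_1').g=-\int_Wg\,\dbar\rho\w u_2\w i^*\theta
=-\int_Yg\,\dbar\rho\w u_2\w\mu_1=(\mu_2\w\mu_1).(g|_Y).
\]
The theorem follows by induction.
\end{proof}

We conclude with a space of higher dimension where the potentials give a rational theory for all cycles.

\begin{ex}
Let $Y=\{x_0^2+\cdots+x_n^2=0\}$ with $n=2\kappa\ge4$. Blowing up the origin gives a resolution where $E$ is a quadric of dimension $2\kappa-1$. For $q,j>0$ one has $H^q(E,\Omega^p_E(j))=0$ unless $p+q=\dim E$ and $j=2p-\dim E$, see \cite{Sn}. In particular these groups vanish for $q=\kappa$ and $p=\kappa-1,\kappa$. Since $\Omega^\kappa(\log E)|_E$ is an extension of $\Omega_E^{\kappa-1}$ by $\Omega_E^\kappa$, it follows that $H^\kappa(X,\Omega^\kappa(\log E)(-E))=0$. Hence $K^\kappa=0$.

By Theorem~\ref{main1} and Corollary~\ref{mitten}, all cycles of codimension $1,\ldots,n-1$ have good potentials. By Theorem~\ref{main2}, all products of properly intersecting ones are cycles. This space is not covered by \cite{BM}. In fact, its sheaf of reflexive $1$-forms has depth $n-1$. On a nearly smooth space this sheaf is a direct summand of a finite direct image of a free sheaf on a manifold, and so it has depth $n$.
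\end{ex}

\section{Good potentials of the diagonal}

In this section the singularities of $Y$ are arbitrary. Let $\omega_Y$ be the dualizing sheaf. Its sections are meromorphic $n$-forms that define $\dbar$-closed currents, \cite{Ba}. We shall see that a good potential of the diagonal forces these forms to be smooth. The second half of the proof is close to a regularity criterion of Kunz and Waldi, \cite{KW}, for Cohen--Macaulay rings. We obtain the necessary depth from the Skoda complex, cf.\ \cite[Section~9.6]{La}.

\begin{proof}[Proof of Theorem~\ref{main5}]
If $Y$ is smooth, then the Bochner--Martinelli kernel is a good potential. Conversely, let $u$ be a good potential of the diagonal $\Delta$, and let $\rho$ be a cutoff function with small support that is $1$ near $o$. Let $\phi$ be either a weakly holomorphic function or a section of $\omega_Y$. We regard $\rho$ and $\phi$ as depending on the first variable. In $Y\times Y_{reg}$ the singular supports of $\phi$ and $u$ are disjoint, and so
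\[
\dbar(\rho\,\phi\w u)=\dbar\rho\w\phi\w u\pm\rho\,\phi\w\Delta
\]
there. Let $p$ be the projection on the second factor. Since $u$ has bidegree $(n,n-1)$, the current $p_*(\rho\,\phi\w u)$ vanishes for degree reasons. Hence
\[
\phi=\pm p_*(\dbar\rho\w\phi\w u)
\]
at all regular points near $o$. The right-hand side is a smooth form on $Y$ near $o$, since $u$ is smooth outside $\Delta$. In particular weakly holomorphic functions are continuous at $o$.

Choose a finite linear projection $x\colon Y\to\C^n$, of degree $e$ say, such that $|x|$ is comparable to the distance to $o$. The volume of $Y\cap\{|x|<t\}$ is $O(t^{2n})$. Since each $\phi\in\omega_Y$ is smooth,
\begin{equation}\label{massa}
\int_{|x|<t}|\phi\w\bar\phi|=O(t^{2n}).
\end{equation}
Let $\pi\colon X\to Y$ be a projective resolution such that $x_1,\ldots,x_n$ generate an invertible ideal $\Ok(-F)$. By \eqref{massa}, $\phi/|x|^{n-1}$ is square integrable. Therefore $\pi_*K_X(-jF)=\omega_Y$ at $o$ for $0\le j\le n-1$. The Koszul complex
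\[
0\to K_X\to K_X(-F)^n\to\cdots\to K_X(-(n-1)F)^n\to K_X(-nF)\to0
\]
is exact, and its terms have no higher direct images by the relative Kawamata--Viehweg vanishing theorem. Taking direct images we find that the Koszul homology of $x$ on $\omega_{Y,o}$ vanishes in positive degrees. Thus $\omega_{Y,o}$ is a free module of rank $e$ over $B=\Ok_{\C^n,0}$.

The trace identifies $\omega_{Y,o}$ with $\Hom_B(\Ok_{Y,o},B)$. Hence its dual $S$ is the double dual of $\Ok_{Y,o}$. It is free of rank $e$, it consists of weakly holomorphic functions, and the pairing $(g,\phi)\mapsto\Tr(g\phi)$ between $S$ and $\omega_{Y,o}$ is perfect. Suppose that $g\in S$ and $g(o)=0$. By \eqref{massa} the integral of $|\Tr(g\phi)|^2$ over $\{|x|<t\}$ is $o(t^{2n})$, and so $\Tr(g\phi)$ vanishes at $0$ for all $\phi$. This means that $g\in(x)S$. Consequently $S/(x)S$ is spanned by the constant function $1$, and $e=1$. A finite mapping of degree one from a reduced pure-dimensional space onto a manifold is an isomorphism, so $Y$ is smooth at $o$.
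\end{proof}

\end{document}
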